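\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[The Kodaira problem for central foliations]
{The Kodaira problem for transverse K\"ahler structures on central foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{transverse K\"ahler structure, central foliation, Seifert bundle, Kodaira problem, K\"ahler group}
\subjclass[2020]{Primary 32Q55, Secondary 32G05, 32J27, 53C12, 14C30}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{pro}[prop]{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fo}{\mathfrak{o}}
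\newcommand{\fr}{\mathfrak{r}}
\newcommand{\orb}{\pi_1^{\mathrm{orb}}}

\begin{document}

\begin{abstract}
We ask whether a compact complex manifold with a transverse K\"ahler structure on a central foliation can be approximated by holomorphic Seifert torus bundles over K\"ahler orbifolds. It can if the foliation is fundamental, if the manifold is aspherical, or if the complex codimension is at most two. There are counterexamples in every codimension at least three, and in every complex dimension at least six there is one which is not even homotopy equivalent to a Seifert torus bundle over a K\"ahler orbifold. Nevertheless, the fundamental group is always a central extension of a K\"ahler orbifold group. We also answer a question of Ishida and Kasuya on nilmanifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected complex manifold with complex structure $J$. Suppose that a compact torus with Lie algebra $\ft$ acts effectively on $M$ by biholomorphisms, and write $X_v$ for the vector field generated by $v\in\ft$. Let $\h\subset\ft$ be a subspace such that $\{X_v\mid v\in\h\}$ is stable under $J$. Then $H=\exp\h$ is a complex Lie group acting holomorphically and locally freely \cite{I}. Its orbits form a \emph{central foliation} $\F_H$ in the sense of Ishida and Kasuya \cite{IK}. A form is \emph{basic} if it is killed by $i_{X_v}$ and $L_{X_v}$ for all $v\in\h$. A \emph{transverse K\"ahler structure} is a closed real basic $(1,1)$-form $\omega$ which is positive on the normal bundle of $\F_H$.

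When $H$ is compact, $M/H$ is a K\"ahler orbifold and $M$ is a torus bundle over it in the orbifold sense. Calabi--Eckmann manifolds are of this kind. For most LVM manifolds and many Vaisman manifolds, however, the leaves are not closed. Ishida and Kasuya showed that the de Rham and Dolbeault complexes of $M$ still have models of the same shape as those of a torus bundle. They call $\F_H$ \emph{fundamental} if its curvature classes in basic cohomology have type $(1,1)$. Under that hypothesis they constructed mixed Hodge structures and deduced restrictions on fundamental groups and on nilmanifolds.

The aim of this paper is to decide whether non-closed leaves produce anything new.

\begin{defi}
\begin{itemize}
\item A \emph{Seifert bundle over a K\"ahler orbifold} is a closed manifold $P$ with a locally free action of a compact torus, together with a K\"ahler structure on the quotient orbifold. It is \emph{holomorphic} if $P$ and the torus are complex and the action and the projection are holomorphic.
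\item $(M,J)$ has a \emph{Seifert approximation} if $J$ is a $C^\infty$-limit of complex structures which make $M$ a holomorphic Seifert bundle over a K\"ahler orbifold.
\end{itemize}
\end{defi}

Asking for a Seifert approximation is the analogue of Kodaira's problem of approximating K\"ahler manifolds by projective ones. A rational subspace $\h$ plays the role of a rational K\"ahler class. The answer is known to be positive for LVM manifolds \cite{MV}, for Vaisman manifolds \cite{OV}, and in the parallel case of Sasakian manifolds \cite{Ru}. Our first result covers the whole class to which the mixed Hodge theory of \cite{IK} applies.

\begin{thm}[See also Theorem \ref{approx}]\label{A}
Let $M$ be a compact complex manifold with a transverse K\"ahler structure on a central foliation $\F_H$. Then $M$ has a Seifert approximation in each of the following cases:
\begin{enumerate}
\item $\F_H$ is fundamental;
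\item $M$ is aspherical;
\item $\F_H$ has complex codimension at most $2$.
\end{enumerate}
\end{thm}

If one forgets the complex structure, there is never an obstruction: the leaves of a Killing foliation on a compact manifold can always be closed up by a small deformation \cite{Gh,HS,CT}. Our main result is that in the K\"ahler category there is an obstruction, and that it can be read off from the homotopy type.

\begin{thm}[See also Theorems \ref{small} and \ref{homotopy}]\label{B}
For every $n\ge4$ there is a compact complex $n$-dimensional manifold $M$ with a transverse K\"ahler structure on a complex $1$-dimensional central foliation such that:
\begin{enumerate}
\item $M$ has no Seifert approximation;
\item if $n\ge6$, then $M$ is not homotopy equivalent to any Seifert bundle over a K\"ahler orbifold, holomorphic or not.
\end{enumerate}
\end{thm}

Thus the bound in Theorem \ref{A}(3) is sharp. Moreover the manifolds in (2) are not homotopy equivalent to any manifold with a transversely K\"ahler fundamental central foliation. Theorem \ref{B} is the counterpart of Voisin's negative solution of the Kodaira problem \cite{V1}. We use two ideas from \cite{V1,V2}: a cohomology ring can force a Hodge structure, and the normalized Chern classes of a projective bundle which is K\"ahler are Hodge classes. The new ingredient is a family of Hopf surfaces built from line bundles which are not holomorphic. Its integrability condition forces the slope of the foliation to be a ratio of periods of the base.

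Fundamental groups do not detect this phenomenon. By a \emph{K\"ahler orbifold group} we mean the orbifold fundamental group of a compact K\"ahler orbifold.

\begin{thm}[See also Theorem \ref{groups} and Proposition \ref{realize}]\label{C}
Let $M$ be a compact complex manifold with a transverse K\"ahler structure on a complex $k$-dimensional central foliation. Then $\pi_1(M)$ is a central extension of a K\"ahler orbifold group by an abelian group with at most $2k$ generators. Conversely, every central extension of a K\"ahler orbifold group by $\Z^r$ is the fundamental group of a holomorphic Seifert bundle over a K\"ahler orbifold.
\end{thm}

This characterizes the torsion-free groups which occur, and it characterizes all of them up to a finite central subgroup. For example, a torsion-free group with trivial centre occurs if and only if it is a K\"ahler group. This excludes non-abelian free groups, which pass the test of \cite[Section 5.3]{IK}. (K\"ahler groups are projective according to the recent preprint \cite{JL}, which we do not use.)

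At the end of \cite[Section 6.2]{IK} it is asked whether an $s$-step nilmanifold with $s\ge3$ can carry a transverse K\"ahler structure on a non-regular central foliation of dimension $k\ge2$. Theorem \ref{A} shows that it cannot (Corollary \ref{nil}).

\section{Central foliations}

In this section we attach to a central foliation the subspace which obstructs Seifert approximation. In Sections 2--4, $\omega$ is a transverse K\"ahler structure on $\F_H$, $k=\dim_\C H$ and $q=\dim_\C M-k$. We let $T$ be the closure of $H$ and $\ft$ its Lie algebra. By density, basic forms are $T$-invariant.

A subspace of $\ft$ is \emph{rational} if it is the Lie algebra of a subtorus. Among the subspaces of given dimension containing a fixed rational subspace, the rational ones are dense.

A \emph{connection} is a $T$-invariant $\h$-valued $1$-form $\theta$ with $\theta(X_v)=v$ for $v\in\h$ and $\theta\circ J=J\circ\theta$. Orthogonal projection for an invariant Hermitian metric is one. The form $d\theta$ is basic.

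Let $\chi$ be the product of the $2k$ real components of $\theta$. For a basic $2q$-form $\alpha$ put $I(\alpha)=\int_M\alpha\wedge\chi$. Then $I(\omega^q)\neq0$. Since there are no basic forms of degree $2q+1$, Stokes' theorem shows that $I$ vanishes on differentials of basic forms. So $\F_H$ is homologically oriented, and El Kacimi's Hodge theory \cite{EKA} applies. We need two of its consequences. Every basic de Rham class is represented by a sum of closed basic forms of pure type, and every class in the basic Dolbeault cohomology $H_B^{*,*}(M)$ is represented by a closed form.

An orbit map induces a linear map $\ft=H_1(T,\R)\to H_1(M,\R)$. Its kernel $\ft_1$ is rational. If $\beta$ is a closed invariant $1$-form, then $\beta(X_v)$ is constant and equals the pairing of $[\beta]$ with the image of $v$. Hence there is a closed $T$-invariant $\ft/\ft_1$-valued $1$-form $\eta$ with
\[
\eta(X_v)=v \bmod \ft_1\qquad(v\in\ft).
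\]

\begin{lemma}\label{ham}
For every $v\in\h+\ft_1$ there is a basic function $\mu_v$ with $i_{X_v}\omega=d\mu_v$.
\end{lemma}

\begin{proof}
We may assume that $v\in\ft_1$ and $q\ge1$. The form $\alpha=i_{X_v}\omega$ is closed and basic. So $\alpha=\gamma+\bar\gamma+d\mu_v$ with $\gamma$ a closed basic $(1,0)$-form and $\mu_v$ a basic function. Since $v\in\ft_1$, we have $\bar\gamma(X_v)=0$. Contracting the identity $\bar\gamma\wedge\omega^q=0$ with $X_v$ gives $\bar\gamma\wedge\alpha\wedge\omega^{q-1}=0$. Therefore $I(\bar\gamma\wedge\gamma\wedge\omega^{q-1})=0$, and $\gamma=0$ by positivity.
\end{proof}

The $(0,2)$-part of $d\theta$ takes values in $\h^{0,1}$. It defines a class in $H^{0,2}_B(M)\otimes\h^{0,1}$ which does not depend on $\theta$.

\begin{defi}
Let $\fo\subset\h$ be the smallest complex subspace such that this class lies in $H^{0,2}_B(M)\otimes\fo^{0,1}$. Let $\fr\subset\ft$ be the smallest rational subspace containing $\fo$.
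\end{defi}

Thus $\fo=0$ when $\F_H$ is fundamental.

\begin{lemma}\label{adapt}
We have $\fr\subset\ft_1$, and there is a connection $\theta$ such that $(d\theta)^{0,2}$ takes values in $\fr\otimes\C$.
\end{lemma}

\begin{proof}
The $\ft/\ft_1$-valued form $(\theta\bmod\ft_1)-\eta$ is basic, and its differential is $d\theta\bmod\ft_1$. So the class of $(d\theta)^{0,2}$ vanishes modulo $\ft_1\otimes\C$. This gives $\fo\subset\ft_1$, and hence $\fr\subset\ft_1$.

By the definition of $\fo$, there is a basic $\h^{0,1}$-valued $(0,1)$-form $\beta$ such that $(d\theta)^{0,2}-\bar\partial\beta$ takes values in $\fo^{0,1}$. The connection $\theta-\beta-\bar\beta$ is as required.
\end{proof}

\begin{prop}\label{cases}
In each of the three cases of Theorem \ref{A} we have $\fr\subset\h$.
\end{prop}

\begin{proof}
In case (1), $\fr=0$. In the other cases we are done by Lemma \ref{adapt} if $\ft_1\subset\h$. So suppose that there is $v\in\ft_1\setminus\h$.

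At a critical point of $\mu_v$ the vector $X_v$ is tangent to the leaf. Hence $X_{v-w}$ has a zero for some $w\in\h$, and some stabilizer has positive dimension. This is impossible in case (2). Indeed, for an effective torus action on a closed aspherical manifold, $\pi_1(T)\to\pi_1(M)$ is injective and the stabilizers are finite \cite{CR}.

In case (3) we show that $H^{0,2}_B(M)=0$, so that $\fr=0$. This is clear for $q\le1$. Let $q=2$ and let $\sigma$ be a closed basic $(2,0)$-form. Then $\gamma=i_{X_v}\sigma$ is closed and basic, and $\bar\gamma(X_v)=0$. Contracting $\sigma\wedge\bar\gamma\wedge\omega=0$ with $X_v$ gives
\[
\gamma\wedge\bar\gamma\wedge\omega=\sigma\wedge\bar\gamma\wedge d\mu_v .
\]
The right side is the differential of a basic form, so applying $I$ gives $\gamma=0$. On the dense set where $T$ acts freely, $X_v$ is not tangent to the leaves. A $(2,0)$-form on $\C^2$ with a non-zero real vector in its kernel vanishes. Hence $\sigma=0$.
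\end{proof}

\section{Deformations of transverse K\"ahler torus actions}

In this section we close up the leaves in two steps. The first is in the spirit of Tischler's theorem; for K\"ahler manifolds compare \cite{AMN}. The second extends the deformation of the Reeb field used in \cite{Ru,OV}.

We say that $(\F_H,\omega)$ is \emph{Hamiltonian} if $i_{X_v}\omega$ is exact for every $v$ in the Lie algebra of the closure of $H$. For a subspace $\mathfrak s\subset\h$, we say that a connection $\theta$ is \emph{$\mathfrak s$-adapted} if $(d\theta)^{0,2}$ takes values in $\mathfrak s\otimes\C$.

\subsection{Deformation to a Hamiltonian action}

\begin{lemma}\label{shear}
Arbitrarily close to $J$ there is a $T$-invariant complex structure $J'$ with a $k$-dimensional central foliation $\F_{H'}$, $H'\subset T$, and a transverse K\"ahler structure $\omega'$ such that $(\F_{H'},\omega')$ is Hamiltonian. If $\mathfrak s\subset\h\cap\ft_1$ and $\F_H$ has an $\mathfrak s$-adapted connection, then $\mathfrak s\subset\h'$ and $\F_{H'}$ has one too.
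\end{lemma}

\begin{proof}
For a small linear map $\epsilon\colon\ft/\ft_1\to\ft$, define automorphisms $A$ of $TM$ and $a$ of $\ft$ by
\[
AY=Y+X_{\epsilon\eta(Y)},\qquad av=v+\epsilon(v\bmod\ft_1).
\]
Then $A$ is $T$-equivariant, $AX_v=X_{av}$, and $a$ is the identity on $\ft_1$.

Locally write $\eta=df$ and put $\Phi(x)=\exp(\epsilon f(x))\cdot x$. The differential of $\Phi$ at $x$ is $A$ followed by the differential of the element $\exp(\epsilon f(x))\in T$. So $\Phi$ is a local diffeomorphism, and $\Phi^*\tau=A^*\tau$ for every $T$-invariant tensor $\tau$. It follows that $J'=A^{-1}JA$ is integrable and that $A^*$ commutes with $d$ on invariant forms.

The subspace $\h'=a^{-1}\h$ is therefore $J'$-stable, and $\omega'=A^*\omega$ is a transverse K\"ahler structure on $\F_{H'}$. If $\theta$ is an $\mathfrak s$-adapted connection for $\F_H$, then $a^{-1}\circ A^*\theta$ is one for $\F_{H'}$, because $a$ fixes $\mathfrak s$.

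By Lemma \ref{ham}, $i_{X_v}\omega'=A^*d\mu_{av}=d\mu_{av}$ for $v\in a^{-1}(\h+\ft_1)$. Since $\ft_1$ is rational, this subspace is rational for suitable arbitrarily small $\epsilon$. It then contains the Lie algebra of the closure of $H'$.
\end{proof}

\subsection{Deformation to a Seifert bundle}

\begin{lemma}\label{tilt}
Suppose that $(\F_H,\omega)$ is Hamiltonian and has an $\mathfrak s$-adapted connection $\theta$, where $\mathfrak s\subset\h$ is rational. Then arbitrarily close to $J$ there is a complex structure $J'$ with a transversely K\"ahler central foliation $\F_{H'}$ such that $H'$ is compact of dimension $k$. It has an $\mathfrak s$-adapted connection.
\end{lemma}

\begin{proof}
Choose a small linear map $\epsilon\colon\h\to\ft$ vanishing on $\mathfrak s$ such that $\h'=(1+\epsilon)\h$ is rational. Let $D=\ker\theta$. Define $AY=Y+X_{\epsilon\theta(Y)}$ and $J'=AJA^{-1}$. The automorphism $A$ is the identity on $D$ and sends $X_v$ to $X_{v+\epsilon v}$ for $v\in\h$. So the $(0,1)$-bundle of $J'$ is
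\[
D^{0,1}\oplus\{X_v\mid v\in(1+\epsilon)\h^{0,1}\}.
\]
For sections $Y,Z$ of $D^{0,1}$, the integrability of $J$ gives
\begin{equation}\label{bracket}
[Y,Z]\equiv-X_{d\theta(Y,Z)}\bmod D^{0,1},\qquad
d\theta(Y,Z)\in\h^{0,1}\cap(\mathfrak s\otimes\C).
\end{equation}
The map $1+\epsilon$ fixes $\mathfrak s$, and $D^{0,1}$ is invariant under the abelian group $T$. Hence $J'$ is integrable and $\F_{H'}$ is a central foliation for $J'$. The form $\theta'=(1+\epsilon)\circ\theta\circ A^{-1}$ is a connection for it with kernel $D$. It is $\mathfrak s$-adapted by \eqref{bracket}.

Choose $\mu\colon M\to\ft^*$ with $d\langle\mu,v\rangle=i_{X_v}\omega$ for $v\in\ft$, and with $\langle\mu,v\rangle=0$ for $v\in\h$. It is basic, hence $T$-invariant. Put
\[
\omega'=\omega+d\langle\mu,\theta'\rangle .
\]
For $v\in\h'$, Cartan's formula gives $i_{X_v}\omega'=d\langle\mu,v\rangle-d\langle\mu,v\rangle=0$. So the closed form $\omega'$ is basic for $\F_{H'}$. For $Y,Z$ as above,
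\[
\omega'(Y,Z)=-\langle\mu,\theta'([Y,Z])\rangle=0
\]
by \eqref{bracket}, since $\mu$ vanishes on $\mathfrak s$. Thus $\omega'$ has type $(1,1)$ for $J'$. Finally $J'=J$ on $D$, and $\omega'\to\omega$ as $\epsilon\to0$ because $\langle\mu,\theta\rangle=0$. So $\omega'$ is positive on $D$ for small $\epsilon$.
\end{proof}

Apply Lemmas \ref{adapt}, \ref{shear} and \ref{tilt} in turn, with $\mathfrak s=\fr$. We obtain the following theorem, which together with Proposition \ref{cases} proves Theorem \ref{A}.

\begin{thm}\label{approx}
If $\fr\subset\h$, then $M$ has a Seifert approximation by bundles with fibres of complex dimension $k$. If $\F_H$ is fundamental, these bundles can be chosen to have connections with curvature of type $(1,1)$.
\end{thm}

\section{Fundamental groups}

In this section we prove Theorem \ref{C}. No condition on $\fr$ is imposed.

\subsection{Reduction to closed leaves}

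\begin{lemma}\label{quot}
Let $B$ be a compact connected K\"ahler orbifold. Let $K$ be a normal subgroup of $\Pi=\orb(B)$ which is normally generated by some elements of local groups. Then $\Pi/K$ acts effectively, properly and cocompactly by holomorphic isometries on a simply connected K\"ahler manifold. In particular it is a K\"ahler orbifold group.
\end{lemma}

\begin{proof}
Let $Y$ be the complex space underlying the orbifold covering of $B$ associated with $K$. The local groups of this covering generate $K$, so $Y$ is simply connected. The group $\Pi/K$ acts on $Y$ effectively and properly, and the quotient is the compact space $|B|$ underlying $B$.

Let $Y'\to Y$ be the canonical resolution of singularities \cite{BM}. It is equivariant, and by cocompactness it is a finite sequence of blow-ups. Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Kol}. So $Y'$ is simply connected.

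The space $|B|$ is K\"ahler \cite{Va}. Locally over $Y$, the map $Y'\to|B|$ is the composite of a projective and a finite morphism. The usual patching argument \cite{Fu}, done with a partition of unity on $|B|$, gives an invariant closed real $(1,1)$-form on $Y'$ which is positive on the kernel of the differential of this map. Adding a large multiple of the pull-back of a K\"ahler form of $|B|$ gives an invariant K\"ahler form.
\end{proof}

The next lemma adapts H.~Li's argument for Hamiltonian circle actions \cite{Li}. Transverse moment maps were studied in \cite{I}.

\begin{lemma}\label{morse}
Suppose that $(\F_H,\omega)$ is Hamiltonian. Then there is a compact connected $T$-invariant complex submanifold $Z$, on which the leaves are the $T$-orbits, such that $\pi_1(Z)\to\pi_1(M)$ is surjective. Its kernel is normally generated by loops each of which lies in a $T$-orbit.
\end{lemma}

\begin{proof}
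There are finitely many isotropy algebras $\ft_x$, and $\ft_x\cap\h=0$. Choose $v\in\ft$ outside all those $\ft_x+\h$ which are proper subspaces. Let $f$ be an invariant function with $df=i_{X_v}\omega$. A point $x$ is critical if and only if $v\in\ft_x+\h$, that is, $\ft=\ft_x\oplus\h$. So each component $C$ of the critical set is a component of the fixed set of a subtorus whose Lie algebra $\ft_C$ is complementary to $\h$. In particular $C$ is a complex submanifold, and the leaves in $C$ are $T$-orbits.

Let $v_C$ be the $\ft_C$-component of $v$, so that $df=i_{X_{v_C}}\omega$. For a weight $\alpha$ of $\ft_C$ on the normal bundle of $C$, the subspace $\ker\alpha$ is an isotropy algebra. Hence $\alpha(v_C)\ne0$. The Hessian of $f$ on the weight space of $\alpha$ is a non-zero multiple of the transverse metric. Thus $f$ is a Morse--Bott function, and its negative bundles are complex. No index equals $1$, so there is exactly one component $Z$ of index $0$.

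Fix an invariant Riemannian metric. When we pass a critical component of positive index, its negative disc bundle is attached equivariantly. By van Kampen's theorem, the fundamental group is unchanged if the index is at least $4$. If the index is $2$, it is divided by the normal closure of a fibre of the negative circle bundle. This fibre lies in a $T$-orbit. It therefore suffices to show that a loop in a $T$-orbit of $\{f\le c\}$ is freely homotopic in $\{f\le c\}$ to a loop in a $T$-orbit of $Z$.

The negative gradient flow carries the loop into the orbit of a critical point $x$. If $x\notin Z$, choose a complex line in the negative space at $x$ which is invariant under the abelian group $T_x$. The identity component of $T_x$ rotates this line non-trivially. Let $y$ be the exponential of a short non-zero vector in it. Then $f(y)<f(x)$, and $Ty\to Tx$ is a circle bundle. So the loop lifts to $Ty$, and it is homotopic to its lift along radial segments. Since $f$ has finitely many critical values, repeating this process leads to $Z$.
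\end{proof}

\begin{thm}\label{groups}
There is a central subgroup $\Lambda\subset\pi_1(M)$ with at most $2k$ generators such that $\pi_1(M)/\Lambda$ acts effectively, properly and cocompactly by holomorphic isometries on a simply connected K\"ahler manifold.
\end{thm}

\begin{proof}
By Lemma \ref{shear} we may assume that $(\F_H,\omega)$ is Hamiltonian. Take $Z$ as in Lemma \ref{morse}, and let $T'$ be the quotient of $T$ acting effectively on $Z$. It has real dimension $2k$ and acts locally freely, and $B=Z/T'$ is a compact K\"ahler orbifold. In the exact sequence
\[
\pi_1(T')\to\pi_1(Z)\to\orb(B)\to1
\]
the image of $\pi_1(T')$ is central. Let $\Lambda$ be its image in $\pi_1(M)$. It is central because $\pi_1(Z)\to\pi_1(M)$ is surjective. A loop in an orbit maps to an element of a local group of $B$. Hence $\pi_1(M)/\Lambda=\orb(B)/K$ with $K$ as in Lemma \ref{quot}.
\end{proof}

\subsection{Realization of central extensions}

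\begin{prop}\label{realize}
Let $B$ be a compact connected K\"ahler orbifold and $\Gamma$ a central extension of $\Pi=\orb(B)$ by $\Z^r$. Then $\Gamma$ is the fundamental group of a holomorphic Seifert bundle over a K\"ahler orbifold.
\end{prop}

\begin{proof}
Let $P_0$ be the bundle of special unitary frames of $TB\oplus(\det TB)^{-1}$. It is a manifold with $\pi_1(P_0)=\Pi$. Its quotient by a maximal torus of the structure group is a flag bundle $B_1$ over $B$, and $B_1$ is a K\"ahler orbifold. The class of $\Gamma$ in $H^2(\Pi,\Z^r)$ defines a principal torus orbibundle over $B$. Its pull-back $P_1$ to $P_0$ has fundamental group $\Gamma$, and $P_1$ is a Seifert bundle over $B_1$.

Choose integral classes $d_1,\dots,d_s$ spanning $H^2(B_1,\R)$, with $s+\dim P_1$ even. Let $B_2=B_1\times(\C P^1)^s$, and let $h_i$ be the generator of $H^2$ of the $i$-th projective line. Let $P$ be the fibre product over $B_2$ of $P_1\times(\C P^1)^s$ and the circle bundles with classes $d_i+h_i$. Then $P\to P_1$ is a bundle with fibre $(S^3)^s$, so $\pi_1(P)=\Gamma$.

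The manifold $P$ is a Seifert bundle over $B_2$ for a torus with an even-dimensional Lie algebra $\mathfrak a$. Its Chern class is a linear map $c\colon H_2(B_2,\C)\to\mathfrak a\otimes\C$. This map is injective on $H_2(B_1,\C)$, which contains the duals of $H^{2,0}(B_2)$ and $H^{0,2}(B_2)$. So the image $V$ of the dual of $H^{0,2}(B_2)$ satisfies $V\cap\overline V=0$. Choose a complex structure on $\mathfrak a$ with $V\subset\mathfrak a^{0,1}$, and a principal connection with harmonic curvature. The $(0,2)$-part of the curvature takes values in $V$. Therefore $\mathfrak a^{0,1}$ and the horizontal lift of $T^{0,1}B_2$ span an integrable complex structure on $P$.
\end{proof}

\section{Manifolds without Seifert approximation}

In this section we prove Theorem \ref{B}. Cohomology has rational coefficients unless indicated otherwise, and Hodge structures are rational.

\subsection{A Beauville surface}

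Let $\zeta=e^{2\pi\sqrt{-1}/7}$ and let $C$ be the Fermat curve with affine equation $z^7+w^7=1$. The group $G=(\Z/7)^2$ acts on $C$ by $(s,t)\cdot(z,w)=(\zeta^sz,\zeta^tw)$. The elements with fixed points are the multiples of $(1,0)$, $(0,1)$ and $(1,1)$.

The forms $z^{a-1}w^{b-7}dz$ with $a,b\ge1$ and $a+b\le6$ are a basis of the holomorphic $1$-forms. So $H^1(C,\C)$ is the direct sum of lines $H_{a,b}$, indexed by $a,b\in\Z/7$ with $a,b,a+b\neq0$, on which $(s,t)$ acts by $\zeta^{as+bt}$. The line $H_{a,b}$ has type $(1,0)$ exactly when the representatives of $a$ and $b$ in $\{1,\dots,6\}$ have sum less than $7$.

Let $G$ act on $C\times C$ by the above action on the first factor, and through the automorphism
\[
(s,t)\mapsto(-s+2t,\ s+3t)
\]
on the second. This automorphism sends $(1,0),(0,1),(1,1)$ to $(-1,1),(2,3),(1,4)$, so the action is free. The quotient $S$ is a Beauville surface (see \cite{Ca}). It is smooth, projective and aspherical, and $H^1(S)=0$.

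For $j\in(\Z/7)^\times$ the line $U_j=H_{j,j}\otimes H_{-j,-2j}$ is $G$-invariant, because $(-s+2t)+2(s+3t)=s+t$ in $\Z/7$. The group $\operatorname{Aut}(\C)$ permutes these six lines transitively. So their sum is the complexification of a $6$-dimensional subspace $U\subset H^2(S)$. The other K\"unneth components and eigenlines define a rational projection $H^2(S)\to U$.

The line $H_{j,j}$ has type $(1,0)$ for $j\in\{1,2,3\}$, and $H_{-j,-2j}$ has type $(1,0)$ for $j\in\{3,5,6\}$. Thus
\[
U^{2,0}=U_3,\qquad U^{0,2}=U_4.
\]

\begin{lemma}\label{irred}
Give each factor of $H^1(C)\otimes H^1(C)$ either its usual Hodge structure or the conjugate one. In all four cases $U$ is an irreducible Hodge structure.
\end{lemma}

\begin{proof}
We have $U^{2,0}=\bigoplus_{j\in N}U_j$, where $N$ is $\{3\}$, $\{4\}$, $\{1,2\}$ or $\{5,6\}$. The complexification of a Hodge substructure $U'$ is stable under the projector onto $U^{2,0}$. Being rational, it is also stable under the Galois conjugates of this projector. These correspond to the sets $mN$ with $m\in(\Z/7)^\times$. Either $N$ or $N\cap2N$ has exactly one element, so $U'\otimes\C$ is stable under the projector onto each $U_j$. It is therefore a Galois-stable sum of lines $U_j$, and $U'$ is $0$ or $U$.
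\end{proof}

Let $\gamma$ be the automorphism of $H^2(S)$ induced by $(2,0)\in G$ acting on the first factor only. It acts on $U_j$ by $\zeta^{2j}$, and hence on $U^{0,2}$ by $\zeta$. It makes $U$ a one-dimensional vector space over $\Q(\zeta)$. Fix a non-zero integral class $u\in U$ and put
\[
u_0=(\gamma-\gamma^{-1})u,\qquad u_1=u,\qquad u_2=(\gamma+\gamma^{-1})u .
\]
These classes are integral and linearly independent. They satisfy $u_i^{0,2}=\lambda_iu^{0,2}$ with
\[
\lambda_0=\sqrt{-1}\,\nu,\quad \nu=2\sin(2\pi/7),\qquad\lambda_1=1,\qquad\lambda_2=2\cos(2\pi/7).
\]
Note that $\lambda_2$ is positive and irrational.

\subsection{Bundles of Hopf surfaces}

Let $\Sigma$ be a curve of genus $2$, and let $F=S^m\times\Sigma^l$ with $m\in\{1,2\}$ and $l\ge0$. Let $x_i\in H^2(F)$ be the sum of the pull-backs of $u_i$ from the $m$ factors $S$. Let $L_i$ be a smooth Hermitian line bundle with Chern class $x_i$. Writing $\Sph$ for the unit sphere bundle, we put
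\[
M=\Sph(L_0)\times_F\Sph(L_1\oplus L_2).
\]
This is a bundle over $F$ with fibre $S^1\times S^3$. The torus $T=(S^1)^3$ acts on it by multiplication in the three line bundles, with generators $\partial_0,\partial_1,\partial_2$. Put $\xi=\lambda_1\partial_1+\lambda_2\partial_2$ and $\h=\langle\xi,\partial_0\rangle$.

\begin{prop}\label{construct}
$M$ has a $T$-invariant complex structure, of dimension $2m+l+2$, for which $\F_H$ is a central foliation with a transverse K\"ahler structure.
\end{prop}

\begin{proof}
Fix a K\"ahler form $\omega_F$ on $F$. Choose connection forms $\vartheta_i$ on the bundles $L_i$, with $\vartheta_i(\partial_i)=1$, whose curvatures $\Theta_i=d\vartheta_i$ are harmonic. Then $\Theta_i^{0,2}=\lambda_i\sigma$ for a single closed $(0,2)$-form $\sigma$ on $F$.

The connections split $TM$ as $\mathcal H\oplus\mathcal C\oplus\langle\xi,\partial_0\rangle$. Here $\mathcal H$ is the horizontal bundle and $\mathcal C$ is the bundle of complex tangent lines of the spheres $S^3$. Let $J$ be the lift of the complex structure of $F$ on $\mathcal H$ and the standard structure on $\mathcal C$, and put $J\xi=\nu\partial_0$. Then
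\[
T^{0,1}M=\mathcal H^{0,1}\oplus\mathcal C^{0,1}\oplus\C\,\Xi,\qquad\Xi=\xi+\sqrt{-1}\,\nu\partial_0=\sum_i\lambda_i\partial_i .
\]
For $(0,1)$-vector fields $Y,Z$ on $F$, the bracket of their horizontal lifts has vertical part
\[
-\sum_i\Theta_i(Y,Z)\,\partial_i=-\sigma(Y,Z)\,\Xi .
\]
The torus preserves the three summands of $T^{0,1}M$, and parallel transport acts on the fibres through the torus. So all the other brackets also lie in $T^{0,1}M$. Thus $J$ is integrable and $\F_H$ is central.

On $\Sph(L_1\oplus L_2)$ consider the smooth invariant $1$-form
\[
\beta=\frac{|z_1|^2\vartheta_1+|z_2|^2\vartheta_2}{\lambda_1|z_1|^2+\lambda_2|z_2|^2}.
\]
Since $\beta(\xi)=1$, the pull-back of $d\beta$ to $M$ is basic. The form $\beta$ vanishes on $\mathcal H$, and its restriction to the fibres is preserved by parallel transport. Hence $d\beta(\mathcal H,\mathcal C)=0$. On $\mathcal C$, the form $d\beta$ is a positive multiple of the Levi form of the sphere. On $\mathcal H$ it equals
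\[
\frac{|z_1|^2\Theta_1+|z_2|^2\Theta_2}{\lambda_1|z_1|^2+\lambda_2|z_2|^2},
\]
whose $(0,2)$-part is $\sigma$. Therefore $d\beta-\sigma-\bar\sigma+c\,\omega_F$ is a closed basic $(1,1)$-form. It is positive on $\mathcal H\oplus\mathcal C$ for a large constant $c$.
\end{proof}

\subsection{Hodge structures on the base of a Seifert bundle}

Throughout this subsection we suppose that $p\colon P\to B=P/T'$ is a Seifert bundle over a K\"ahler orbifold, and that a homotopy equivalence $P\to M$ is given. Put $R=H^*(F)$. We write $P_{T'}$ for the Borel construction, so that $H^*(P_{T'})=H^*(B)$.

\begin{prop}\label{ring}
The map $P\to M\to F$ factors up to homotopy through a map $\phi\colon P_{T'}\to F$. There is $h\in H^2(B)$ such that:
\begin{enumerate}
\item $H^*(B)$ is a free $R$-module with basis $1,h$;
\item the kernel of $p^*$ is $W=\langle x_0,h\rangle$ in degree $2$ and $W\cdot H^2(B)$ in degree $4$.
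\end{enumerate}
\end{prop}

\begin{proof}
The group $\pi_1(F)$ is torsion-free and has a finite-index subgroup with trivial centre. So its own centre is trivial. The image of $\pi_1(T')$ in $\pi_1(P)$ is central, and $\pi_1(P)\to\pi_1(F)$ is surjective. Hence $\pi_1(T')$ maps trivially to $\pi_1(F)$. Since $F$ is aspherical, this gives $\phi$.

It also shows that the action lifts to the covering $\bar P$ of $P$ induced by the universal covering of $F$. We have $\bar P\simeq S^1\times S^3$, and the homotopy fibre of $\phi$ is $\bar P_{T'}$. As the action is locally free, $H^*(\bar P_{T'})$ vanishes in high degrees.

Let $r=\dim T'$. Consider the spectral sequence of $\bar P\to\bar P_{T'}\to BT'$. For degree reasons the generators of $H^1(\bar P)$ and $H^3(\bar P)$ transgress, to classes $w\in H^2(BT')$ and $w'\in H^4(BT')$. The bottom row of $E_\infty$ is $H^*(BT')/(w,w')$. It is finite-dimensional, so $r\le2$.

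The integer $r=\dim M-\dim B$ is even. Moreover $r\ne0$: all of $H^2(M)$ comes from the lower-dimensional manifold $\Sph(L_0)$, so no class in it has a non-zero top power. Hence $r=2$ and $w,w'$ is a regular sequence. Completing $w$ to a basis $w,h$ of $H^2(BT')$, we get $H^*(\bar P_{T'})=\Q[h]/(h^2)$. The Leray--Hirsch theorem gives (1).

Now consider the spectral sequence of $T'\to P\to P_{T'}$. In degree $2$, the kernel $W$ of $p^*$ is spanned by the images of $w$ and $h$. The class $w$ vanishes on $\bar P_{T'}$, so it lies in $R^2$. The kernel of $R^2\to H^2(M)$ is $\Q x_0$, and therefore $W=\langle x_0,h\rangle$. In degree $4$, the kernel comes from $d_2\colon E_2^{2,1}\to E_2^{4,0}$, whose image is $W\cdot H^2(B)$, and from $d_3\colon E_3^{1,2}\to E_3^{4,0}$. Multiplication by $h$ is injective on $H^1(B)=R^1$. So $d_2$ is injective on $E_2^{1,2}$, and $E_3^{1,2}=0$.
\end{proof}

The K\"ahler structure of $B$ gives a Hodge structure on $H^*(B)$. We encode it by the \emph{Hodge circle}: $e^{\sqrt{-1}\tau}$ acts on classes of type $(a,b)$ by $e^{\sqrt{-1}(a-b)\tau}$. This is an action by automorphisms of the algebra $H^*(B,\R)$.

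\begin{prop}\label{hodge}
$R$ is a Hodge substructure of $H^*(B)$. For this Hodge structure, each of the $m$ copies of $U$ in $R^2$ is an irreducible Hodge substructure. If $m=2$, the K\"unneth projection $R^4\to H^2(S)\otimes H^2(S)\to U\otimes U$ is a morphism of Hodge structures.
\end{prop}

\begin{proof}
Let $\hat F=C^{2m}\times\Sigma^l\to F$ be the covering with group $G^m$, and put $\hat R=H^*(\hat F)$. The $T'$-action lifts to the induced covering $\hat P$ of $P$ and commutes with $G^m$. So $\hat B=\hat P/T'$ is a compact K\"ahler orbifold on which $G^m$ acts holomorphically. By the Leray--Hirsch theorem, $H^*(\hat B)=\hat R\oplus\hat Rh$ equivariantly. The algebra $\hat R$ is generated by $\hat R^1=H^1(\hat B)$. Hence $\hat R$ and $R=\hat R^{G^m}$ are Hodge substructures.

Write $\hat F=\prod C_i$ as a product of curves. For non-zero $\alpha\in\hat R^1\otimes\R$, consider its annihilator in $\hat R^1\otimes\R$. If $\alpha$ lies in one of the spaces $H^1(C_i,\R)$, the annihilator has dimension $b_1(C_i)-1\ge3$. Otherwise the K\"unneth formula shows that it is $\R\alpha$. So the Hodge circle preserves the union of the spaces $H^1(C_i,\R)$. Being connected, it preserves each of them. Thus $\hat R$ is the tensor product of Hodge structures on the algebras $H^*(C_i)$.

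Suppose that $C_i=C$. The eigenspaces of $G^m$ in $H^1(C_i,\C)$ are the lines $H_{a,b}$, so each of them has pure type. Let $\kappa$ be a K\"ahler class of $\hat B$, let $d=\dim_\C\hat B$, and let $e\in H^2(C_i)$ be the class of a point. For a non-zero $\alpha\in H_{a,b}$ which has type $(1,0)$ on $\hat B$,
\[
0<\sqrt{-1}\int_{\hat B}\alpha\,\bar\alpha\,\kappa^{d-1}
=\Big(\sqrt{-1}\int_{C}\alpha\,\bar\alpha\Big)\int_{\hat B}e\,\kappa^{d-1}.
\]
So the sign of $\sqrt{-1}\int_C\alpha\bar\alpha$ is the same for all such $\alpha$. This means that the Hodge structure on $H^1(C_i)$ is the usual one or its conjugate. Irreducibility now follows from Lemma \ref{irred}. The projection onto $U\otimes U$ respects the decomposition into K\"unneth components and eigenlines, so it preserves types.
\end{proof}

\subsection{Non-existence of Seifert structures}

\begin{thm}\label{small}
If $m=1$, then $M$ has no Seifert approximation.
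\end{thm}

\begin{proof}
For $i=1,2$ let $Y_i=\Sph(L_0)\times_F\Sph(L_i)\subset M$. It is the fixed set of the circle generated by $\partial_{3-i}$, hence a complex submanifold. Let $\mathcal N_i$ be its normal bundle.

We claim that $H^*(Y_i,\mathcal N_i)=0$. The vector field $\Xi$ is antiholomorphic, so it acts on the Dolbeault complex of $\mathcal N_i$ as $\bar\partial i_\Xi+i_\Xi\bar\partial$. Hence every weight $(n_0,n_1,n_2)\in\Z^3$ of $T$ on the cohomology satisfies $\sum_j n_j\lambda_j=0$, and is therefore zero. But the circle fixing $Y_i$ acts on $\mathcal N_i$, and so on its cohomology, with weight $\pm1$. This proves the claim.

A complex structure $J'$ close enough to $J$ is isomorphic to a nearby fibre of the Kuranishi family. Pull this family back to a resolution of its reduced base, and apply Kodaira's theorem \cite{Kod} that a compact submanifold with $H^1$ of the normal bundle equal to zero persists under small deformations. We find complex submanifolds $Y_i'$ of $(M,J')$ which are isotopic to $Y_i$. By semicontinuity, their normal bundles have no non-zero holomorphic sections.

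Suppose that $(M,J')$ is a holomorphic Seifert bundle over a K\"ahler orbifold $B=M/T'$. Every holomorphic vector field is tangent to $Y_i'$. So $Y'_i$ is $T'$-invariant, and $B_i=Y_i'/T'$ is a K\"ahler suborbifold. The restriction $\rho_i\colon H^2(B)\to H^2(B_i)$ is a morphism of Hodge structures. We use Propositions \ref{ring} and \ref{hodge}.

The kernel of $R^2\to H^2(Y_i')$ is $\langle x_0,x_i\rangle$, a proper subspace of $U$. It contains the Hodge substructure $R^2\cap\ker\rho_i$, which is therefore zero. Since $R^2$ has codimension one in $H^2(B)$, we get $\dim\ker\rho_i\le1$.

The kernel of $H^2(B_i)\to H^2(Y_i')$ is spanned by the Chern classes of this torus bundle, so it equals $\rho_i(W)$. It contains $\rho_i(x_i)$. Hence there are $a_i,b_i\in\Q$ with
\[
x_i-a_ih-b_ix_0\in\ker\rho_i ,
\]
and $a_i\ne0$ because $R^2\cap\ker\rho_i=0$. This class spans a one-dimensional Hodge structure, so it has type $(1,1)$. Eliminating $h$, we see that
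\[
a_2x_1-a_1x_2-(a_2b_1-a_1b_2)x_0
\]
is a non-zero rational class of type $(1,1)$ in $U$. This contradicts the irreducibility of $U$.
\end{proof}

\begin{thm}\label{homotopy}
If $m=2$, then $M$ is not homotopy equivalent to a Seifert bundle over a K\"ahler orbifold.
\end{thm}

\begin{proof}
Suppose that it is, and use Propositions \ref{ring} and \ref{hodge}. There are $c_1\in R^2$ and $c_2\in R^4$ with $h^2+c_1h+c_2=0$. Put $h_0=h+c_1/2$, so that $h_0^2=c_1^2/4-c_2\in R^4$. Expanding the square of a class in the basis $1,h_0$ shows that
\[
\{\alpha\in H^2(B,\R)\mid\alpha^2\in R\otimes\R\}=(R^2\otimes\R)\cup\R h_0 .
\]
The Hodge circle preserves this set and the subspace $R^2\otimes\R$. So it preserves the line $\R h_0$, and hence fixes $h_0$. Thus $h_0^2$ has type $(2,2)$.

The Euler class $x_1x_2$ of $L_1\oplus L_2$ vanishes on $M$, so it lies in $W\cdot H^2(B)$. Write
\[
x_1x_2=x_0(y+sh)+h(z+th),\qquad y,z\in R^2,\quad s,t\in\Q .
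\]
Comparing the coefficients of $1$ gives $x_1x_2=x_0y-tc_2$. Consequently
\[
t\,h_0^2=x_1x_2-x_0y+\tfrac t4\,c_1^2
\]
is a rational class of type $(2,2)$.

Since $H^1(S)=0$, we have $R^2=H^2(S)\oplus H^2(S)\oplus H^2(\Sigma^l)$. For $\alpha\in R^2$, let $\alpha'$ and $\alpha''$ be its projections to the two copies of $U$. The projection of $t\,h_0^2$ to $U\otimes U$ is
\[
\tau=u_1\otimes u_2+u_2\otimes u_1-u_0\otimes y''-y'\otimes u_0+\tfrac t2\,c_1'\otimes c_1'' .
\]
This is a Hodge class. Regarded as a linear map from the dual of the first copy of $U$ to the second, its image is therefore a Hodge substructure. The image has dimension at most $5$, while $U$ is irreducible of dimension $6$. So $\tau=0$.

Now reduce modulo $u_0$ in both factors. The tensor $u_1\otimes u_2+u_2\otimes u_1$ still has rank $2$, because $u_0,u_1,u_2$ are linearly independent. But it equals $-\frac t2\,c_1'\otimes c_1''$, which has rank at most $1$. This is a contradiction.
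\end{proof}

Theorem \ref{B} follows by taking $m=1$, $l=n-4$ for $n=4,5$, and $m=2$, $l=n-6$ for $n\ge6$.

\section{Applications}

\subsection{Mixed Hodge structures}

The mixed Hodge theory of \cite{IK} resembles that of open algebraic varieties. The following corollary gives a geometric reason.

\begin{cor}
Let $M$ be a compact complex manifold with a transverse K\"ahler structure on a fundamental central foliation of dimension $k$. Then $M\times\R^{2k}$ is diffeomorphic to a Zariski open subset of a compact K\"ahler manifold.
\end{cor}

\begin{proof}
By Theorem \ref{approx}, $M$ is a Seifert bundle with group $(S^1)^{2k}$ over a K\"ahler orbifold, and it has a connection with curvature of type $(1,1)$. The associated $(\C^*)^{2k}$-bundle is therefore holomorphic. It is a manifold diffeomorphic to $M\times\R^{2k}$. It is Zariski open in the associated $(\C P^1)^{2k}$-bundle, which is a compact K\"ahler orbifold. Resolve the singularities of the latter without changing its smooth locus.
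\end{proof}

\subsection{Nilmanifolds}

The case of nilmanifolds with a regular foliation, or with a fundamental foliation of dimension one, was treated in \cite[Section 6.2]{IK}. No such hypothesis is needed.

\begin{cor}\label{nil}
Let $M$ be a compact aspherical complex manifold with virtually polycyclic fundamental group and a transverse K\"ahler structure on a central foliation. Then a finite covering of $M$ is diffeomorphic to a principal torus bundle over a torus. In particular, if $M$ is a nilmanifold, then it is at most $2$-step.
\end{cor}

\begin{proof}
By Theorem \ref{A} we may assume that $H$ is compact. By \cite{CR}, $\pi_1(H)$ is a central subgroup of $\pi_1(M)$. So the universal covering $\h$ of $H$ acts freely and properly on the universal covering of $M$. The quotient $\tilde B$ is a contractible K\"ahler manifold, on which $\Pi=\pi_1(M)/\pi_1(H)$ acts properly and cocompactly.

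The group $\Pi$ is virtually polycyclic, so it has a torsion-free subgroup $\Pi'$ of finite index. A compact aspherical K\"ahler manifold with virtually solvable fundamental group is finitely covered by a complex torus \cite{BC}. We may therefore assume that $\tilde B/\Pi'$ is a torus. The corresponding covering of $M$ is a principal $H$-bundle over it.

If $M=\Gamma\backslash N$ is a nilmanifold, the fundamental group of this covering is a lattice in $N$ of nilpotency class at most $2$. Lattices are Zariski dense, so $N$ is at most $2$-step.
\end{proof}

\subsection{Transversely K\"ahler flows}

The Reeb flow of a compact Sasakian manifold can be approximated by Seifert fibrations over K\"ahler orbifolds \cite{Ru}. Without the contact condition this fails, even up to homotopy.

\begin{cor}
In every odd dimension at least $11$ there is a closed manifold with a transversely K\"ahler isometric flow which is not homotopy equivalent to a Seifert bundle over a K\"ahler orbifold.
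\end{cor}

\begin{proof}
Take $Q=\Sph(L_1\oplus L_2)$ with $m=2$. The flow of $\xi$ lies in a compact torus, so it is isometric. It has the same local leaf spaces as $\F_H$, so it is transversely K\"ahler by Proposition \ref{construct}.

Suppose that $Q$ is homotopy equivalent to a Seifert bundle $P\to P/T'$ over a K\"ahler orbifold. As in Proposition \ref{ring}, the map $P\to F$ factors through $P_{T'}$. Hence the $T'$-action lifts to the pull-back of $\Sph(L_0)$ to $P$ \cite{HY}. This pull-back is a Seifert bundle over $P/T'$ with group $T'\times S^1$, and it is homotopy equivalent to $M$. This contradicts Theorem \ref{homotopy}.
\end{proof}

Our proof of Theorem \ref{homotopy} uses the fundamental group of $F$ to control the Hodge structure of $B$. It leaves the following question open.

\begin{pro}
Is there a simply connected manifold with the property in Theorem \ref{B}(2)?
\end{pro}

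\end{document}
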